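\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
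\newcommand{\im}{\operatorname{Im}}
\newcommand{\bb}{\mathbin{\boxplus\boxplus}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title{A Szeg\H{o} theorem for bi-free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 46L53, 60B20, 60F10.}
\keywords{bi-free entropy, planar measures, Szeg\H{o} condition, eigenvector overlaps, large deviations.}

\begin{abstract}
In this paper, the planar Borel probability measures with finite microstate bi-free entropy are determined. It is shown that a compactly supported measure has finite entropy precisely when its marginals have finite logarithmic energy and its density with respect to the product of the marginals has an integrable logarithm. Furthermore, the integral of this logarithm controls the entropy on both sides, asymptotically up to a factor of two, and no integral of a function of the density does better. In particular, the microstate and non-microstate bi-free entropies are shown to differ already for one left and one right variable.
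\end{abstract}

\maketitle

\section{Introduction}

The simplest object in Voiculescu's bi-free probability theory \cite{V2014} is a pair of commuting self-adjoint operators, one regarded as acting on the left and the other on the right. The joint distribution of such a pair is a compactly supported Borel probability measure on $\bR^2$, and much of free harmonic analysis on the line has been carried over to these measures. The additive bi-free convolution is linearized by a partial $\mathcal{R}$-transform \cite{V2016}, its limit theorems and infinitely divisible laws were studied in \cite{GHM2016, HW2016}, and Gu and Skoufranis \cite{GS2016} combined this theory with the two-state framework of \cite{BLS1996}. On the line there is one further basic tool. By \cite{V1994}, the free entropy of a measure $\nu$ is
\begin{equation}\label{eq:energy}
\chi(\nu) = \iint \log|x - x'|\,d\nu(x)\,d\nu(x') + \frac34 + \frac12\log(2\pi),
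\end{equation}
so one can tell from $\nu$ whether the entropy is finite and how large it is.

Charlesworth and Skoufranis introduced a microstate bi-free entropy $\chi$ in \cite{CS1} and a non-microstate bi-free entropy $\chi^*$ in \cite{CS2}, and computed both for the bi-free central limit distributions. They asked for an analogue of equation \eqref{eq:energy} for a planar measure \cite[Question 10.3]{CS1}, and whether the two entropies agree \cite[Question 9.3]{CS2}. In terms of random matrices, the first question concerns the large deviations of the eigenvector overlaps of two independent unitarily invariant matrices. The associated Laplace transforms are the integrals of $\exp(N\sum_{i,j}V(x_i, y_j)|U_{ij}|^2)$ over the unitary group. Their asymptotics are understood when $V(x,y) = f(x)g(y)$ \cite{GZ2002, BGH2020} and when $V$ is a small polynomial \cite{CGM2009}, and the case of two projections was settled in \cite{HP2006}. To the best of our knowledge, however, no criterion for a general planar measure to have finite entropy was available.

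The main focus of this paper is such a criterion. Let $\mu$ have marginals $\mu^{(1)}$ and $\mu^{(2)}$ of finite free entropy, let $k$ be the density of the absolutely continuous part of $\mu$ with respect to $\mu^{(1)} \otimes \mu^{(2)}$, and let $D(\mu) = -\iint \log k\,d\mu^{(1)}d\mu^{(2)}$. It will be shown that
\begin{equation}\label{eq:main}
\frac12 D(\mu) \;\leq\; \chi(\mu^{(1)}) + \chi(\mu^{(2)}) - \chi(\mu) \;\leq\; D(\mu) + \log(1 + D(\mu)) + 13.
\end{equation}
Thus, as in Szeg\H{o}'s theorem on Toeplitz determinants, finiteness is decided by the integrability of $\log k$, and a singular part is allowed.

Five sections follow this introduction. In Section \ref{sec:prelims}, the required facts on planar measures and their entropy are collected, and $D(\mu)$ is related to two-state distributions.

In Section \ref{sec:upper}, the first inequality in \eqref{eq:main} is derived from an integral inequality on the unitary group, which is obtained by revealing the columns of a Haar unitary in two opposite orders.

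In Section \ref{sec:lower}, the second inequality is proved. Here one must produce many unitary matrices whose entries are small on an arbitrary pattern, although the equations involved may be singular and no perturbative argument is at hand. The proof is topological: a circle action and an identity of Duistermaat--Heckman type force the set of such matrices to have large volume. The overlaps are then corrected by a fixed point argument.

In Section \ref{sec:szego}, the Szeg\H{o} theorem is deduced and the leading constants $\frac12$ and $1$ are shown to be optimal. In fact, no integral of a function of $k$ can replace $D(\mu)$ with a gap smaller than two, so an exact formula of this kind does not exist. Applications to the free entropy of two operators and to the additive bi-free convolution are also given.

Finally, Section \ref{sec:nonmicro} compares the two entropies. Planar measures with $-\infty < \chi(\mu) < \chi^*(\mu)$ and with $-\infty = \chi(\mu) < \chi^*(\mu)$ are exhibited.

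\section{Preliminaries}\label{sec:prelims}

This section fixes notation and recalls the results that are needed later. We write $[N] = \{1, \dots, N\}$, and the imaginary unit is denoted $\ri$.

\subsection{Planar measures}

By a \emph{planar measure} we mean a compactly supported Borel probability measure $\mu$ on $\bR^2$. Its marginals are denoted $\mu^{(1)}$ and $\mu^{(2)}$, and $\mu^\times = \mu^{(1)} \otimes \mu^{(2)}$. Let $F_{\mu^{(i)}}$ be the reciprocal of the Cauchy transform of $\mu^{(i)}$ and let $G_\mu(z,w) = \int (z-x)^{-1}(w-y)^{-1}\,d\mu(x,y)$. The \emph{reduced bi-free partial Voiculescu transform} of $\mu$ is defined for large $|z|$ and $|w|$ by
\begin{equation}\label{eq:reduced}
\widetilde{\phi}_\mu(z,w) = 1 - \frac{1}{zw\,G_\mu(F_{\mu^{(1)}}^{-1}(z), F_{\mu^{(2)}}^{-1}(w))}.
\end{equation}
Together with the marginals, it determines $\mu$. The additive bi-free convolution $\mu \bb \nu$ is the planar measure with marginals $\mu^{(i)} \boxplus \nu^{(i)}$ and with $\widetilde{\phi}_{\mu \bb \nu} = \widetilde{\phi}_\mu + \widetilde{\phi}_\nu$ (see \cite{V2016, HW2016}, or \cite[Section 6]{GS2016} for this notation).

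\subsection{Microstate bi-free entropy}

Let $\lambda_N$ be the Lebesgue measure on the self-adjoint $N \times N$ matrices for the Hilbert--Schmidt norm $\|A\|_2 = \Tr(A^*A)^{1/2}$, let $\tr = \frac1N\Tr$, and let $\fh_N$ be the Haar probability measure on the unitary group $\cU(N)$. For self-adjoint $A$ and $B$, left multiplication by $A$ and right multiplication by $B$ commute. Their joint distribution is the planar measure $\mu_{A,B}$ with
\[
\int f(x)g(y)\,d\mu_{A,B}(x,y) = \tr(f(A)g(B)).
\]
If $A = \diag(\bx)$ and $B = U\diag(\by)U^*$ with $\bx, \by \in \bR^N$ and $U \in \cU(N)$, then $\mu_{A,B}$ is
\[
\mu_{\bx, \by, U} = \frac1N\sum_{i,j=1}^N |U_{ij}|^2\,\delta_{(x_i, y_j)}.
\]
The marginals of $\mu_{\bx,\by,U}$ are the empirical measures $L_\bx$ and $L_\by$ of $\bx$ and $\by$.

\begin{defn}[\cite{CS1}]
Let $\mu$ be a planar measure supported in $(-R,R)^2$. For a set $\cO$ of probability measures on $[-R,R]^2$, let $\Gamma_N(\cO)$ consist of the pairs $(A,B)$ with $\|A\|, \|B\| \leq R$ and $\mu_{A,B} \in \cO$. The \emph{microstate bi-free entropy} of $\mu$ is
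\[
\chi(\mu) = \inf_{\cO}\,\limsup_{N \to \infty}\left(\frac{1}{N^2}\log(\lambda_N \otimes \lambda_N)(\Gamma_N(\cO)) + \log N\right),
\]
where $\cO$ runs over the weakly open neighbourhoods of $\mu$.
\end{defn}

This is the quantity $\chi(X \sqcup Y)$ of \cite[Section 2]{CS1}, where neighbourhoods are described by moments and the value is shown not to depend on $R$. We keep $R$ fixed, and write $\underline{\chi}(\mu)$ for the quantity obtained with $\liminf$ in place of $\limsup$. For a measure $\nu$ supported in $(-R,R)$, the analogous quantities are defined using one matrix and the term $\frac12\log N$. Both of them are given by equation \eqref{eq:energy} (see \cite{V1994} and \cite[Theorem 5.6.2]{HP2000}).

Since $\lambda_N$ is invariant under unitary conjugation,
\begin{equation}\label{eq:fubini}
(\lambda_N \otimes \lambda_N)(\Gamma_N(\cO)) = \iint_{\|A\|, \|B\| \leq R} \fh_N\{U \mid \mu_{\bx, \by, U} \in \cO\}\,d\lambda_N(A)\,d\lambda_N(B),
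\end{equation}
where $\bx$ and $\by$ list the eigenvalues of $A$ and $B$ in increasing order. This is the decomposition behind the orbital entropies of \cite{HMU2009, CS1}. All of our estimates concern the integrand.

\subsection{The Szeg\H{o} integral}

\begin{defn}
Let $\mu$ be a planar measure and let $k_\mu$ be the density of the absolutely continuous part of $\mu$ with respect to $\mu^\times$. The \emph{Szeg\H{o} integral} of $\mu$ is
\[
D(\mu) = -\int \log k_\mu\,d\mu^\times \in [0, \infty].
\]
\end{defn}

Note that $D(\mu)$ is the relative entropy $H(\mu^\times \mid \mu)$, whose arguments are reversed compared with the classical mutual information. It vanishes only if $\mu = \mu^\times$. By the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ1998},
\begin{equation}\label{eq:DV}
D(\mu) = \sup_T\left(\int \log T\,d\mu^\times - \log\int T\,d\mu\right),
\end{equation}
where $T$ runs over the continuous functions $T \geq 1$ on $[-R,R]^2$.

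\begin{rem}
If $\mu_y$ is the conditional law of the first coordinate given the second, then $(\mu_y, \mu^{(1)})$ is a two-state distribution in the sense of \cite{BLS1996, GS2016}, and $D(\mu) = \int H(\mu^{(1)} \mid \mu_y)\,d\mu^{(2)}(y)$. For matrices, the two states are the vector state of one column of $U$ and the trace. The reversed relative entropy is known to govern the large deviations of a single vector state, at speed $N$ (see \cite{GNR2016}). Thus \eqref{eq:main} says that the orthogonality of the $N$ columns changes the sum of their individual costs by a bounded factor, up to an additive constant.
\end{rem}

\section{An upper bound for bi-free entropy}\label{sec:upper}

This section is devoted to the following result.

\begin{thm}\label{thm:upper}
For every planar measure $\mu$, we have $\chi(\mu) \leq \chi(\mu^{(1)}) + \chi(\mu^{(2)}) - \frac12 D(\mu)$.
\end{thm}

The proof rests on two lemmata. In both, $(T_{ij})$ is an $N \times N$ matrix with entries at least $1$, and $t_j(U) = \sum_i T_{ij}|U_{ij}|^2$.

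\begin{lem}\label{lem:ordered}
With the above notation,
\[
\int \exp\left(\sum_{j=1}^N\left[\sum_{i=1}^N\sum_{l \geq j}|U_{il}|^2\log T_{ij} - (N-j+1)\log t_j(U)\right]\right)d\fh_N(U) \leq 1.
\]
\end{lem}

\begin{proof}
If $S$ is a positive definite operator on a $d$-dimensional complex Hilbert space, then computing a Gaussian integral in polar coordinates shows that the mean of $\langle Su, u\rangle^{-d}$ over the unit sphere is $1/\det S$.

Let $u_1, \dots, u_N$ be the columns of $U$, let $E_j$ be the span of $u_j, \dots, u_N$, and let $S_j$ be the compression to $E_j$ of $T_j = \diag(T_{1j}, \dots, T_{Nj})$. The columns $u_1, \dots, u_{j-1}$ determine $E_j$, and conditionally on them $u_j$ is uniform on the unit sphere of $E_j$. Since $t_j(U) = \langle S_ju_j, u_j\rangle$, integrating out $u_N, \dots, u_1$ in turn produces
\[
\int \prod_{j=1}^N \frac{\det S_j}{t_j(U)^{N-j+1}}\,d\fh_N(U) = 1.
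\]
Jensen's inequality gives $\log\langle T_je, e\rangle \geq \langle(\log T_j)e, e\rangle$ for every unit vector $e$. Summing over an orthonormal eigenbasis of $S_j$, we see that $\log\det S_j$ is at least the trace of the compression of $\log T_j$ to $E_j$. This trace equals $\sum_i\sum_{l \geq j}|U_{il}|^2\log T_{ij}$.
\end{proof}

\begin{lem}\label{lem:symmetric}
For every $t > 0$,
\[
\fh_N\left\{U \;\middle|\; \frac1N\sum_{i,j}T_{ij}|U_{ij}|^2 \leq t\right\} \leq t^{N(N+1)/2}\prod_{i,j}T_{ij}^{-1/2}.
\]
\end{lem}

\begin{proof}
Reversing the order of the columns shows that Lemma \ref{lem:ordered} remains true with $l \leq j$ in place of $l \geq j$ and with $j$ in place of $N-j+1$. As the rows of $U$ are unit vectors, the two exponents add up to
\[
\sum_{i,j}(1 + |U_{ij}|^2)\log T_{ij} - (N+1)\sum_j\log t_j(U).
\]
Since $\log T_{ij} \geq 0$, the Cauchy--Schwarz inequality yields
\[
\prod_{i,j}T_{ij}^{1/2}\int\prod_j t_j(U)^{-(N+1)/2}\,d\fh_N(U) \leq 1.
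\]
On the set in question, $\prod_j t_j(U) \leq t^N$ by the arithmetic-geometric mean inequality. The result follows.
\end{proof}

The idea of averaging over the order in which variables are revealed is borrowed from entropy proofs of inequalities for permanents \cite{R1997, AR2019}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $d < D(\mu)$. By equation \eqref{eq:DV}, there are a continuous $T \geq 1$ and real numbers $s < \int\log T\,d\mu^\times$ and $t > \int T\,d\mu$ with $s - \log t > d$. Let $\cO_1$ and $\cO_2$ be open neighbourhoods of the marginals of $\mu$, and let $\cO$ consist of all $\nu$ such that
\[
\nu^{(1)} \in \cO_1, \quad \nu^{(2)} \in \cO_2, \quad \int\log T\,d\nu^\times > s, \qand \int T\,d\nu < t.
\]
This is an open neighbourhood of $\mu$. The integrand in equation \eqref{eq:fubini} vanishes unless $L_\bx \in \cO_1$, $L_\by \in \cO_2$, and $\sum_{i,j}\log T(x_i,y_j) > sN^2$. In that case it is at most $t^{N/2}e^{-dN^2/2}$, by Lemma \ref{lem:symmetric} with $T_{ij} = T(x_i, y_j)$. Taking the infimum over $\cO_1$ and $\cO_2$ gives $\chi(\mu) \leq \chi(\mu^{(1)}) + \chi(\mu^{(2)}) - d/2$.
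\end{proof}

\section{A lower bound for bi-free entropy}\label{sec:lower}

We now turn to the converse estimate, which is the core of the paper.

\begin{thm}\label{thm:lower}
If $\mu$ is a planar measure with $D(\mu) < \infty$, then
\[
\underline{\chi}(\mu) \geq \chi(\mu^{(1)}) + \chi(\mu^{(2)}) - D(\mu) - \log(1 + D(\mu)) - 13.
\]
\end{thm}

\subsection{Circle actions and volumes}

Throughout this subsection, the circle acts on $\bC^m$ by $t \cdot z = (e^{\ri w_jt}z_j)_{j=1}^m$, where the $w_j$ are integers with $1 \leq |w_j| \leq W$. Let $K$ be the vector field generating this action, and let
\[
\theta_0 = \sum_{j=1}^m w_j^{-1}\im(\overline{z}_j\,dz_j) \qand \omega_0 = d\theta_0 = 2\sum_{j=1}^m w_j^{-1}\,d\re z_j \wedge d\im z_j.
\]
The form $\theta_0$ is invariant, $\theta_0(K) = |z|^2$, and $\omega_0^m$ is a non-zero constant multiple of the Euclidean volume form. The first lemma is a version of the invariance of the Duistermaat--Heckman measure \cite{DH1982, AB1984}. We include the short proof, as the deformed form is allowed to degenerate.

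\begin{lem}\label{lem:DH}
Let $\eta$ be a smooth invariant real $1$-form on $\bC^m$ with $\eta(K) \geq 0$, and let $f : \bR \to \bR$ be smooth and vanish for large arguments. Then
\[
\int_{\bC^m} f(|z|^2 + \eta(K))\,(\omega_0 + d\eta)^m = \int_{\bC^m} f(|z|^2)\,\omega_0^m.
\]
\end{lem}

\begin{proof}
For $s \in [0,1]$, let $h_s = |z|^2 + s\eta(K)$ and $\omega_s = \omega_0 + s\,d\eta$. As $\theta_0 + s\eta$ is invariant, Cartan's formula gives $\iota_K\omega_s = -dh_s$. The form $\eta \wedge \omega_s^m$ is zero for reasons of degree, and contracting it with $K$ shows that $\eta(K)\,\omega_s^m = m\,dh_s \wedge \eta \wedge \omega_s^{m-1}$. Hence
\[
\frac{\partial}{\partial s}\big(f(h_s)\,\omega_s^m\big) = f'(h_s)\eta(K)\,\omega_s^m + mf(h_s)\,d\eta \wedge \omega_s^{m-1} = m\,d\big(f(h_s)\,\eta \wedge \omega_s^{m-1}\big).
\]
Since $h_s \geq |z|^2$, these forms are supported in a fixed ball, and Stokes' theorem completes the proof.
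\end{proof}

\begin{lem}\label{lem:pfaffian}
Let $\xi_l$ and $\zeta_l$ be finitely many real covectors, and define $J \in \bR$ by $(\omega_0 + \sum_l \xi_l \wedge \zeta_l)^m = J\omega_0^m$. Then $|J| \leq \prod_l\left(1 + \frac{W}{2}|\xi_l||\zeta_l|\right)$.
\end{lem}

\begin{proof}
For any vectors $a_l$ and $b_l$,
\[
\left|\det\Big(1 + \sum_l a_lb_l^{\mathsf{T}}\Big)\right| = \left|\sum_S \det\big(\langle b_l, a_{l'}\rangle\big)_{l,l' \in S}\right| \leq \sum_S\prod_{l \in S}|a_l||b_l| = \prod_l(1 + |a_l||b_l|),
\]
where $S$ runs over all sets of indices. Indeed, each minor is the inner product of two wedge products, whose norms are bounded by Hadamard's inequality. If $A_0$ is the antisymmetric matrix of $\omega_0$, then $\|A_0^{-1}\| \leq W/2$ and
\[
J^2 = \det\Big(1 + \sum_l A_0^{-1}(\xi_l\zeta_l^{\mathsf{T}} - \zeta_l\xi_l^{\mathsf{T}})\Big).
\]
Every index $l$ contributes two terms of rank at most one, so the result follows.
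\end{proof}

The next result says that an equivariant Lipschitz map is small on a set nearly as large as it would be for a linear map. It is in the spirit of Gromov's waist inequality \cite{G2003}, but permits a different scale in each group of coordinates.

\begin{prop}\label{prop:smallball}
Let $E$ be a set with $n$ elements, partitioned into non-empty sets $E_1, \dots, E_q$ of sizes $n_1, \dots, n_q$, and let $\varepsilon_1, \dots, \varepsilon_q \in (0,1]$. Let $F = (F_e)_{e \in E} : \bC^m \to \bC^E$ be smooth and $L$-Lipschitz with $L \geq 1$. Suppose that $F_e(t \cdot z) = e^{\ri v_et}F_e(z)$ for some integers $v_e$ with $1 \leq |v_e| \leq W$. If $\mathbb{B} = \{z \mid |z|^2 < n\}$ and
\[
\Omega = \Big\{z \in \mathbb{B} \;\Big|\; \sum_{e \in E_\gamma}|F_e(z)|^2 < \varepsilon_\gamma n_\gamma \text{ for all } \gamma \in [q]\Big\},
\]
then
\[
\frac{\vol(\Omega)}{\vol(\mathbb{B})} \geq e^{-2n}\prod_{\gamma=1}^q\left[\left(1 + \frac{3nWL^2}{\varepsilon_\gamma}\right)^{-1}\prod_{e \in E_\gamma}\frac{\varepsilon_\gamma|v_e|}{WL^2}\right].
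\]
\end{prop}

\begin{proof}
Define invariant functions and invariant $1$-forms by
\[
Q_\gamma = \frac{1}{\varepsilon_\gamma n_\gamma}\sum_{e \in E_\gamma}|F_e|^2 \qand \theta_\gamma = \frac{1}{\varepsilon_\gamma n_\gamma}\sum_{e \in E_\gamma}v_e^{-1}\im(\overline{F}_e\,dF_e).
\]
Since $dF_e(K) = \ri v_eF_e$, we have $\theta_\gamma(K) = Q_\gamma$. Choose a smooth function $\psi$ which is $0$ on $(-\infty, \frac12]$, is $1$ on $[1, \infty)$, and satisfies $0 \leq \psi' \leq 3$. Let
\[
\eta = n\sum_\gamma\psi(Q_\gamma)\,\theta_\gamma \qand h = |z|^2 + \eta(K) = |z|^2 + n\sum_\gamma\psi(Q_\gamma)Q_\gamma,
\]
and define the function $J$ by $(\omega_0 + d\eta)^m = J\omega_0^m$.

Consider a point where $h < n$. There $z \in \mathbb{B}$ and $\sum_\gamma\psi(Q_\gamma)Q_\gamma < 1$. Consequently every $Q_\gamma$ is less than $1$, so $z \in \Omega$, and $\sum_\gamma\psi(Q_\gamma) \leq 2$. Moreover,
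\[
d\eta = \sum_\gamma\sum_{e \in E_\gamma}\frac{2n\psi(Q_\gamma)}{\varepsilon_\gamma n_\gamma v_e}\,d\re F_e \wedge d\im F_e + n\sum_\gamma\psi'(Q_\gamma)\,dQ_\gamma \wedge \theta_\gamma.
\]
The covectors $d\re F_e$ and $d\im F_e$ have norm at most $L$. As $Q_\gamma < 1$, the Cauchy--Schwarz inequality gives $|dQ_\gamma| \leq 2L(\varepsilon_\gamma n_\gamma)^{-1/2}$ and $|\theta_\gamma| \leq L(\varepsilon_\gamma n_\gamma)^{-1/2}$. Therefore Lemma \ref{lem:pfaffian} implies
\[
|J| \leq \prod_\gamma\left[\left(1 + \frac{3nWL^2}{\varepsilon_\gamma}\right)\prod_{e \in E_\gamma}\left(1 + \frac{WL^2}{\varepsilon_\gamma|v_e|}\cdot\frac{n\psi(Q_\gamma)}{n_\gamma}\right)\right].
\]
Now $WL^2/(\varepsilon_\gamma|v_e|) \geq 1$, and $1 + ab \leq ae^b$ whenever $a \geq 1$ and $b \geq 0$. The resulting exponential factors have product $\exp(n\sum_\gamma\psi(Q_\gamma)) \leq e^{2n}$. Hence $|J| \leq M$ on $\{h < n\}$, where $1/M$ is the lower bound in the statement.

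If $f$ is smooth, $0 \leq f \leq 1$, and $f = 0$ on $[n, \infty)$, then Lemma \ref{lem:DH} yields
\[
\int f(|z|^2)\,dz = \int f(h)J\,dz \leq M\vol(\Omega).
\]
Letting $f$ increase to the indicator function of $(-\infty, n)$ completes the proof.
\end{proof}

\subsection{Unitary matrices with small entries}

We apply Proposition \ref{prop:smallball} to the off-diagonal entries of a unitary matrix, with the circle acting by diagonal conjugation.

\begin{prop}\label{prop:unitary}
Fix $\varepsilon_1, \dots, \varepsilon_q \in (0,1]$. For all sufficiently large $N$ and every partition of $\{(i,j) \in [N]^2 \mid i \neq j\}$ into non-empty sets $E_1, \dots, E_q$,
\[
\fh_N\Big\{U \;\Big|\; \sum_{(i,j) \in E_\gamma}|U_{ij}|^2 \leq \frac{\varepsilon_\gamma|E_\gamma|}{N} \text{ for all } \gamma \in [q]\Big\} \geq e^{-9N^2}\prod_{\gamma=1}^q\varepsilon_\gamma^{|E_\gamma|}.
\]
\end{prop}

\begin{proof}
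Let $n = N(N-1)$ and $m = n/2$. For $\Delta \in \bR^N$ and $z = (z_{ij})_{i<j} \in \bC^m$, let $H$ be the self-adjoint matrix with $H_{ii} = \Delta_i/\sqrt{N}$ and $H_{ij} = z_{ij}/\sqrt{N}$ for $i < j$. Let
\[
U = (1 + \ri H)(1 - \ri H)^{-1} = 2(1 - \ri H)^{-1} - 1
\]
be its Cayley transform. These are coordinates on a subset of $\cU(N)$ of full measure, in which $\fh_N$ has the density $c_N\det(1 + H^2)^{-N}$ for some constant $c_N$ (see \cite[Chapter III]{H1963}).

We first bound $c_N$. By comparing volumes in the space of all $N \times N$ matrices, which has real dimension $2N^2$, one sees that $\cU(N)$ is covered by $3^{2N^2}$ closed operator norm balls of radius $1$ centred in $\cU(N)$. Thus $\fh_N\{\|U - 1\| \leq 1\} \geq 9^{-N^2}$. On this set $\|H\| \leq 1/\sqrt3$, so $|\Delta_i| \leq \sqrt{N}$ for all $i$ and $z$ lies in $\mathbb{B} = \{|z|^2 < n\}$. Hence
\[
c_N(2\sqrt{N})^N\vol(\mathbb{B}) \geq 9^{-N^2}.
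\]
On the other hand, if $\Delta \in [-1,1]^N$ and $z \in \mathbb{B}$, then $\tr(H^2) \leq 2$, so $\det(1 + H^2) \leq 3^N$. Let $\Omega_\Delta$ be the set of $z \in \mathbb{B}$ for which $U$ satisfies the required inequalities. It follows that the Haar measure to be estimated is at least
\begin{equation}\label{eq:chart}
27^{-N^2}N^{-N/2}\inf_{\Delta \in [-1,1]^N}\frac{\vol(\Omega_\Delta)}{\vol(\mathbb{B})}.
\end{equation}

Fix $\Delta$, and let $F_{ij}(z) = \sqrt{N}U_{ij}$ for $i \neq j$. Conjugation by $\diag(e^{\ri t}, e^{2\ri t}, \dots, e^{N\ri t})$ fixes $\Delta$ and multiplies both $z_{ij}$ and $F_{ij}$ by $e^{\ri(i-j)t}$. The resolvent identity gives $\|U - U'\|_2 \leq 2\|H - H'\|_2$, so $F$ is $\sqrt8$-Lipschitz. Thus Proposition \ref{prop:smallball} applies with $W = N$ and $L^2 = 8$. Since
\[
\frac{1}{N^2}\sum_{i \neq j}\log\frac{|i-j|}{N} \to 2\int_0^1(1-x)\log x\,dx = -\frac32,
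\]
we obtain
\[
\frac{\vol(\Omega_\Delta)}{\vol(\mathbb{B})} \geq \exp\left(-\left(2 + \log 8 + \tfrac32 + o(1)\right)N^2\right)\prod_\gamma\varepsilon_\gamma^{|E_\gamma|},
\]
uniformly in $\Delta$ and in the partition. As $\frac72 + \log 8 + \log 27 < 9$, the result follows from \eqref{eq:chart}.
\end{proof}

\subsection{Prescribing the overlaps}

Proposition \ref{prop:unitary} gives only upper bounds on the off-diagonal entries. To obtain prescribed overlaps we use the diagonal entries, which carry most of the mass, together with the fact that there are only $e^{O(N)}$ ways to label the columns.

Given \emph{labellings} $\ell : [N] \to [r]$ of the rows and $\ell' : [N] \to [s]$ of the columns, the \emph{profile} of $U \in \cU(N)$ is the $r \times s$ matrix
\[
\Pi(U)_{ab} = \frac1N\sum_{\ell(i) = a}\ \sum_{\ell'(j) = b}|U_{ij}|^2.
\]
Its row and column sums are the \emph{frequency vectors} $(|\ell^{-1}(a)|/N)_a$ and $(|\ell'^{-1}(b)|/N)_b$. Below, $\|\cdot\|_1$ is the sum of the absolute values of the entries.

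\begin{prop}\label{prop:profile}
Let $p = (p_{ab})$ be an $r \times s$ matrix of positive numbers with total sum $1$, row sums $\alpha_a$, and column sums $\beta_b$. Let
\[
k_{ab} = \frac{p_{ab}}{\alpha_a\beta_b} \qand D = -\sum_{a,b}\alpha_a\beta_b\log k_{ab},
\]
and let $\rho > 0$. For all sufficiently large $N$ and all labellings whose frequency vectors are within $\rho$ of $\alpha$ and $\beta$ in $\|\cdot\|_1$,
\[
\fh_N\{U \mid \|\Pi(U) - p\|_1 \leq 3\rho\} \geq \exp\big(-(D + \log(1 + D) + 13)N^2\big).
\]
\end{prop}

\begin{proof}
All implied constants depend only on $p$. Let $\kappa = 1/(1 + D) \in (0,1]$. Call a triple $\tau = (a,b,c) \in [r] \times [s] \times [s]$ a \emph{type}, and give it the weight
\[
\nu_{abc} = (1 - \kappa)\,p_{ab}\,1_{b = c} + \kappa\,\frac{p_{ab}p_{ac}}{\alpha_a} > 0.
\]
Note that $\nu_{abc} = \nu_{acb}$ and $\sum_c\nu_{abc} = p_{ab}$. Partition $[N]$ into sets $J_\tau$ with $|J_\tau| = \nu_\tau N + O(1)$. If $i \in J_{abc}$, then row $i$ is given the label $a$, whereas column $i$ will later be given one of the labels $b$ and $c$. Let $\cR_a$ be the set of rows with label $a$, so $|\cR_a| = \alpha_aN + O(1)$.

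\emph{Step 1: a large set of unitaries.} For $a' \in [r]$ and $\tau = (a,b,c)$, let
\[
E_{a',\tau} = \{(i,j) \in \cR_{a'} \times J_\tau \mid i \neq j\} \qand \varepsilon_{a',\tau} = \frac{\kappa}{8}\min(1, k_{a'b}, k_{a'c}).
\]
Let $\cV$ be the set of unitaries given by Proposition \ref{prop:unitary} for these data. Write $\log^\pm x = \max(\pm\log x, 0)$. Bounding a maximum by a sum on the second part of $\nu_\tau$, we find
\[
-\sum_{a',\tau}\alpha_{a'}\nu_\tau\log\varepsilon_{a',\tau} \leq \log\frac{8}{\kappa} + (1 + \kappa)\sum_{a,b}\alpha_a\beta_b\log^-k_{ab} \leq \log\frac8\kappa + (1 + \kappa)\Big(D + \frac1e\Big).
\]
The last inequality holds because $\log^+x \leq x/e$ and $\sum_{a,b}\alpha_a\beta_bk_{ab} = 1$. Since $\kappa D \leq 1$ and $9 + \log 8 + 1 + 2/e < 12.9$, for large $N$ we have
\begin{equation}\label{eq:V}
\fh_N(\cV) \geq \exp\big(-(D + \log(1 + D) + 12.9)N^2\big).
\end{equation}

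\emph{Step 2: a random labelling of the columns.} Fix $U \in \cV$. For $\tau = (a,b,c)$, define
\[
m_\tau(a') = \frac{1}{|J_\tau|}\sum_{j \in J_\tau}\sum_{i \in \cR_{a'}}|U_{ij}|^2 \qand e_\tau(a') = \frac{1}{|J_\tau|}\sum_{(i,j) \in E_{a',\tau}}|U_{ij}|^2,
\]
and let $\delta_\tau = \sum_{a'}e_\tau(a')$. As the columns of $U$ are unit vectors and $J_\tau \subset \cR_a$, for large $N$ we have
\begin{equation}\label{eq:errors}
m_\tau(a') = (1 - \delta_\tau)1_{a' = a} + e_\tau(a'), \quad e_\tau(a') \leq \frac{\kappa}{4}\alpha_{a'}\min(1, k_{a'b}, k_{a'c}), \qand \delta_\tau \leq \frac\kappa4.
\end{equation}

Given $g \in [-1,1]^{r \times s}$, label the columns independently at random. A column in $J_{abc}$ receives the label $b$ with probability $\frac12 + \frac14(g_{ab} - g_{ac})$, and the label $c$ otherwise. Let $\pi_\tau(b')$ be the probability that a column in $J_\tau$ receives the label $b'$. The expected profile of $U$ is then $P(g) + O(1/N)$, where
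\[
P(g)_{a'b'} = \sum_\tau\nu_\tau m_\tau(a')\pi_\tau(b').
\]
Let $P^0(g)$ be defined in the same way with $1_{a' = a}$ in place of $m_\tau(a')$. By the symmetry of $\nu_{abc}$ in $b$ and $c$,
\begin{equation}\label{eq:ideal}
P^0(g)_{ab} = \sum_c\nu_{abc}\Big(1 + \frac{g_{ab} - g_{ac}}{2}\Big) = p_{ab} + \frac\kappa2\,p_{ab}(g_{ab} - \overline{g}_a), \quad\text{where } \overline{g}_a = \sum_c\frac{p_{ac}}{\alpha_a}g_{ac}.
\end{equation}
In particular, $P^0(g)_{ab} \leq 2p_{ab}$. By \eqref{eq:errors},
\[
P(g)_{a'b'} - P^0(g)_{a'b'} = \sum_\tau\nu_\tau e_\tau(a')\pi_\tau(b') - \sum_{b,c}\nu_{a'bc}\,\delta_{a'bc}\,\pi_{a'bc}(b').
\]
The second sum lies between $0$ and $\frac\kappa4P^0(g)_{a'b'} \leq \frac\kappa2p_{a'b'}$. In the first sum, $\pi_\tau(b') = 0$ unless $b' \in \{b,c\}$, in which case $e_\tau(a') \leq \frac\kappa4\alpha_{a'}k_{a'b'}$. Furthermore, $\sum_\tau\nu_\tau\pi_\tau(b') = \sum_aP^0(g)_{ab'} \leq 2\beta_{b'}$. Hence the first sum also lies between $0$ and $\frac\kappa2p_{a'b'}$, and so
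\begin{equation}\label{eq:close}
|P(g)_{ab} - P^0(g)_{ab}| \leq \frac\kappa2\,p_{ab}.
\end{equation}

\emph{Step 3: the choice of $g$.} By \eqref{eq:close}, the continuous map
\[
g \mapsto \left(-\frac{2}{\kappa}\cdot\frac{P(g)_{ab} - P^0(g)_{ab}}{p_{ab}}\right)_{a,b}
\]
sends the cube $[-1,1]^{r \times s}$ into itself. Let $g$ be a fixed point. Equation \eqref{eq:ideal} then gives $P(g)_{ab} = p_{ab}(1 - \frac\kappa2\overline{g}_a)$, so each row of $P(g)$ is a multiple of the corresponding row of $p$. The row sums of any profile are $|\cR_a|/N$, so those of $P(g)$ are $\alpha_a + O(1/N)$. Consequently $P(g) = p + O(1/N)$.

Each entry of the random profile is a sum of $N$ independent variables with values in $[0, 1/N]$, so its variance is at most $1/N$. Therefore there is a labelling of the columns for which $\|\Pi(U) - p\|_1 = O(N^{-1/2})$.

\emph{Step 4: conclusion.} There are $s^N$ labellings of the columns. Hence one of them satisfies $\|\Pi(U) - p\|_1 = O(N^{-1/2})$ on a set of measure at least $s^{-N}\fh_N(\cV)$. Its frequency vector is necessarily $\beta + O(N^{-1/2})$.

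Now consider any labellings as in the statement. After permuting rows and columns, which preserves $\fh_N$, they agree with the ones just constructed except on at most $(\rho/2 + o(1))N$ rows and at most $(\rho/2 + o(1))N$ columns. Changing one label moves the profile by at most $2/N$ in $\|\cdot\|_1$. Thus $\|\Pi(U) - p\|_1 \leq 2\rho + o(1)$ on a set of measure at least $s^{-N}\fh_N(\cV)$, and the result follows from \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\cO$ be a neighbourhood of $\mu$. Partition $[-R,R]$ into finitely many intervals whose endpoints are not atoms of either marginal. If the intervals are short enough, there is a $\rho > 0$ such that $\cO$ contains every probability measure whose masses on the resulting rectangles are within $7\rho$ of those of $\mu$ in $\|\cdot\|_1$.

Let $V_1, \dots, V_r$ be the intervals of positive $\mu^{(1)}$-measure, let $V'_1, \dots, V'_s$ be those of positive $\mu^{(2)}$-measure, and let $p_{ab} = \mu(V_a \times V'_b)$. Since $p_{ab} \geq \int_{V_a \times V'_b}k_\mu\,d\mu^\times$, Jensen's inequality shows that every $p_{ab}$ is positive and that the number $D$ in Proposition \ref{prop:profile} is at most $D(\mu)$.

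For $i = 1, 2$, let $\cO_i$ be the neighbourhood of $\mu^{(i)}$ consisting of the measures whose masses on the intervals are within $\rho$ of those of $\mu^{(i)}$ in $\|\cdot\|_1$. Suppose $L_\bx \in \cO_1$ and $L_\by \in \cO_2$. Give row $i$ the label $a$ if $x_i \in V_a$, and the label $1$ if there is no such $a$. Label the columns in the same manner. The frequency vectors are within $\rho$ of $\alpha$ and $\beta$, and the exceptional rule is used for at most $\rho N$ rows and $\rho N$ columns. Hence $\|\Pi(U) - p\|_1 \leq 3\rho$ implies $\mu_{\bx,\by,U} \in \cO$.

By Proposition \ref{prop:profile}, for large $N$ the integrand in equation \eqref{eq:fubini} is therefore at least
\[
\exp\big(-(D(\mu) + \log(1 + D(\mu)) + 13)N^2\big)
\]
whenever $L_\bx \in \cO_1$ and $L_\by \in \cO_2$. Since the one-variable entropies may be computed with $\liminf$, the proof is complete.
\end{proof}

\section{The Szeg\H{o} theorem and its consequences}\label{sec:szego}

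In this section, the two bounds are combined, their sharpness is examined, and two applications are given.

\subsection{Measures of finite entropy}

When both marginals of $\mu$ have finite free entropy, we write
\[
I(\mu) = \chi(\mu^{(1)}) + \chi(\mu^{(2)}) - \chi(\mu).
\]
Theorems \ref{thm:upper} and \ref{thm:lower} immediately yield the main result.

\begin{thm}[\textbf{The bi-free Szeg\H{o} theorem}]\label{thm:szego}
For a planar measure $\mu$, the following are equivalent:
\begin{enumerate}[$\qquad(1)$]
\item $\chi(\mu) > -\infty$.
\item $\underline{\chi}(\mu) > -\infty$.
\item Both marginals of $\mu$ have finite logarithmic energy, and $\log k_\mu \in L^1(\mu^{(1)} \otimes \mu^{(2)})$.
\end{enumerate}
When they hold,
\[
\frac12D(\mu) \leq I(\mu) \leq D(\mu) + \log(1 + D(\mu)) + 13.
\]
\end{thm}

For instance, the entropy is $-\infty$ as soon as $k_\mu$ vanishes on a set of positive $\mu^\times$-measure. On the other hand, if the marginals have finite energy, then $(1-t)\mu + t\mu^\times$ has finite entropy for every $t \in (0,1]$, however singular $\mu$ may be.

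\subsection{Optimality of the constants}

For $0 < \varepsilon < 1$, define two measures on $[0,1]^2$ with uniform marginals. The measure $\mu_\varepsilon$ has density $\varepsilon$ on $[0, \frac49]^2$, density $(9 + 16\varepsilon)/25$ on $(\frac49, 1]^2$, and density $(9 - 4\varepsilon)/5$ elsewhere. The measure $\mu'_\varepsilon$ has density $9 - 8\varepsilon$ on $[0, \frac19]^2$, density $(9 - \varepsilon)/8$ on $(\frac19, 1]^2$, and density $\varepsilon$ elsewhere. Both densities equal $\varepsilon$ on a set of area $\frac{16}{81}$ and take values in $[\frac13, 9]$ off this set. Thus both Szeg\H{o} integrals are $\frac{16}{81}\log\frac1\varepsilon + O(1)$.

\begin{prop}\label{prop:optimal}
As $\varepsilon \to 0$, we have $I(\mu_\varepsilon)/D(\mu_\varepsilon) \to 1$ and $I(\mu'_\varepsilon)/D(\mu'_\varepsilon) \to \frac12$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:szego}, it suffices to bound $I(\mu_\varepsilon)$ from below and $I(\mu'_\varepsilon)$ from above. We use equation \eqref{eq:fubini}, where $\bx$ and $\by$ are increasing.

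Let $m = \lfloor 4N/9\rfloor$. If $\mu_{\bx,\by,U}$ lies in a small enough neighbourhood of $\mu_\varepsilon$, then $\sum_{i,j \leq m}|U_{ij}|^2 \leq \varepsilon N$. Let $T_{ij} = 1/\varepsilon$ for $i, j \leq m$ and $T_{ij} = 1$ otherwise. For such $U$ we have $\sum_{i \leq m}\sum_{l \geq j}|U_{il}|^2 \geq m - \varepsilon N$ for all $j \leq m$, and
\[
\sum_j(N-j+1)\log t_j(U) \leq N\sum_j(t_j(U) - 1) \leq N^2.
\]
By Lemma \ref{lem:ordered}, the Haar measure of these $U$ is at most $\exp(N^2 - m(m - \varepsilon N)\log\frac1\varepsilon)$. Hence $I(\mu_\varepsilon) \geq \frac{16}{81}\log\frac1\varepsilon - O(1)$.

Next let $m = \lfloor N/9\rfloor$, and let $Z = (U_{ij})_{i \leq m < j}$. A $p \times q$ corner of a Haar unitary with $p + q \leq N$ has density proportional to $\det(1 - ZZ^*)^{N-p-q}$ on the unit ball of the operator norm (see \cite{C2005}). In our case $Z$ is therefore uniform on this ball. Hence the event $\|Z\| \leq \sqrt\varepsilon$ has probability $\varepsilon^{m(N-m)}$, and conditionally on it $Z/\sqrt\varepsilon$ has the original law of $Z$. In particular, $\frac1N\|Z\|_2^2 \to \frac{8}{81}\varepsilon$ in conditional probability. By unitarity, the masses of the other three blocks also converge to the corresponding masses of $\mu'_\varepsilon$.

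The conditional law of $U$ is unchanged if $U$ is replaced by $VUV'$, where $V$ and $V'$ are independent Haar elements of $\cU(m) \times \cU(N-m)$. For fixed $U$ and continuous $f$ and $g$, the integral of $f \otimes g$ against $\mu_{\bx,\by,VUV'}$ is a Lipschitz function of $(V, V')$ with constant $O(N^{-1/2})$ for the Hilbert--Schmidt norm. By concentration of measure, its variance tends to $0$ uniformly. Its mean is obtained by replacing $f(x_i)$ and $g(y_j)$ by their averages over the two blocks. Consequently, for any neighbourhood $\cO$ of $\mu'_\varepsilon$, the conditional probability that $\mu_{\bx,\by,U} \in \cO$ tends to $1$, uniformly over $\bx$ and $\by$ with $L_\bx$ and $L_\by$ close enough to the uniform distribution. Thus $I(\mu'_\varepsilon) \leq \frac{8}{81}\log\frac1\varepsilon$.
\end{proof}

It follows that the factor of two is not caused by our choice of the logarithm.

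\begin{cor}\label{cor:noformula}
Let $f : (0, \infty) \to \bR$ be Borel and locally bounded, and let $c_1, c_2 > 0$ and $C \geq 0$. Suppose that
\[
c_1\int f(k_\mu)\,d\mu^\times - C \leq I(\mu) \leq c_2\int f(k_\mu)\,d\mu^\times + C
\]
for all $\mu$ with uniform marginals on $[0,1]$ and with a density bounded above and away from zero. Then $c_2 \geq 2c_1$. In particular, there is no such $f$ with $I(\mu) = \int f(k_\mu)\,d\mu^\times$ for all these $\mu$.
\end{cor}

\begin{proof}
For both $\mu_\varepsilon$ and $\mu'_\varepsilon$, the integral is $\frac{16}{81}f(\varepsilon) + O(1)$. Hence $I(\mu_\varepsilon) \leq (c_2/c_1)I(\mu'_\varepsilon) + O(1)$, and Proposition \ref{prop:optimal} applies.
\end{proof}

\begin{rem}
Theorem \ref{thm:szego} does not give the exact value of $\chi(\mu)$, and Corollary \ref{cor:noformula} does not exclude a formula of a non-local nature. We do not know whether $\underline{\chi}(\mu) = \chi(\mu)$ in general, nor whether the upper bound can be improved to $I(\mu) \leq D(\mu)$.
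\end{rem}

\subsection{Free entropy and bi-free convolution}

Two self-adjoint elements $X$ and $Y$ of a tracial von Neumann algebra $(\mathcal{M}, \tau)$ determine a planar measure $\mu_{X,Y}$ with moments $\tau(X^pY^q)$. Let $\chi(X,Y)$ be their microstate free entropy \cite{V1994}. The idea that finite free entropy restricts the relative position of $X$ and $Y$ goes back to Voiculescu's work on Cartan subalgebras \cite{V1996}. The exact restriction on $\mu_{X,Y}$ can now be identified.

\begin{cor}
For every planar measure $\mu$, we have $\chi(\mu) = \max\{\chi(X,Y) \mid \mu_{X,Y} = \mu\}$. Consequently, $\mu = \mu_{X,Y}$ for some pair with $\chi(X,Y) > -\infty$ if and only if assertion $(3)$ of Theorem \ref{thm:szego} holds.
\end{cor}

\begin{proof}
Every microstate for $(X,Y)$ is a microstate for $\mu_{X,Y}$, so $\chi(X,Y) \leq \chi(\mu_{X,Y})$, as observed in \cite[Section 2]{CS1}. For the converse, let $\cT$ be the weak$^*$ compact set of tracial states on the full unital free product $C([-R,R]) * C([-R,R])$. Each $\tau \in \cT$ describes a pair $(X,Y)$, and the map $\tau \mapsto \mu_\tau := \mu_{X,Y}$ is continuous. The fibre over $\mu$ is non-empty, as it contains a commuting pair. For an open set $\cV \subset \cT$, let
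\[
v(\cV) = \limsup_{N \to \infty}\left(\frac{1}{N^2}\log(\lambda_N \otimes \lambda_N)\{(A,B) \mid \|A\|, \|B\| \leq R \text{ and the law of } (A,B) \text{ is in } \cV\} + \log N\right).
\]
The value of $v$ on a finite union is the maximum of its values on the members.

Suppose every pair in the fibre has free entropy less than $\chi(\mu)$. Then every point of the fibre has a neighbourhood on which $v$ is less than $\chi(\mu)$. By compactness, the fibre lies in an open set $\cV$ with $v(\cV) < \chi(\mu)$. The image of $\cT \setminus \cV$ is compact and does not contain $\mu$. Its complement is a neighbourhood of $\mu$ whose preimage lies in $\cV$, so $\chi(\mu) \leq v(\cV)$. This is a contradiction.
\end{proof}

Theorem \ref{thm:szego} also converts a soft monotonicity property of entropy into a lower bound for the density of a bi-free convolution.

\begin{cor}
If a planar measure $\mu$ satisfies assertion $(3)$ of Theorem \ref{thm:szego}, then so does $\mu \bb \nu$ for every planar measure $\nu$. More precisely,
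\[
D(\mu \bb \nu) \leq 2\big(\chi(\mu^{(1)} \boxplus \nu^{(1)}) + \chi(\mu^{(2)} \boxplus \nu^{(2)}) - \chi(\mu)\big).
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:szego}, it suffices to show that $\chi(\mu \bb \nu) \geq \chi(\mu)$. If $(X,Y)$ and $(X',Y')$ are free pairs in a tracial von Neumann algebra, then the associated left and right multiplication operators are bi-free \cite[Section 6]{V2014}, so $\mu_{X+X', Y+Y'} = \mu_{X,Y} \bb \mu_{X',Y'}$.

Let $\mu$ and $\nu$ be supported in $(-R,R)^2$, and choose diagonal matrices $A'_N$ and $B'_N$ of norm at most $R$ with $\mu_{A'_N, B'_N} \to \nu$. Let $\cO$ be a neighbourhood of $\mu \bb \nu$ among the measures on $[-2R, 2R]^2$. Conjugation by a Haar unitary makes two families of matrices asymptotically free in probability, uniformly over all families of norm at most $R$ \cite{V1998}. Hence there is a neighbourhood $\cO'$ of $\mu$ such that, for large $N$ and every $(A,B) \in \Gamma_N(\cO')$,
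\[
(A + VA'_NV^*,\, B + VB'_NV^*) \in \Gamma_N(\cO)
\]
for a set of unitaries $V$ of Haar measure at least $\frac12$. By Fubini's theorem, a single $V$ works for at least half of the volume of $\Gamma_N(\cO')$. As $\lambda_N$ is translation invariant, the result follows.
\end{proof}

\section{Comparison with the non-microstate bi-free entropy}\label{sec:nonmicro}

In free probability, the microstate entropy never exceeds the non-microstate entropy \cite{BCG2003}, and the two agree for one variable. It was recently shown that they can be finite and different for a large tuple \cite{OAI2026} (see also \cite{J2026}). In this section, it is demonstrated that in bi-free probability they already differ for a single commuting pair. This answers \cite[Question 9.3]{CS2} in the negative for planar measures.

\subsection{The non-microstate entropy}

We recall the definitions of \cite{CS2} in the case of a planar measure $\mu$. A \emph{left conjugate variable} is an element $\xi \in L^2(\mu)$ such that
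\[
\int f(x)g(y)\xi(x,y)\,d\mu(x,y) = \iint\frac{f(x) - f(x')}{x - x'}\,g(y)\,d\mu(x,y)\,d\mu^{(1)}(x')
\]
for all polynomials $f$ and $g$. A \emph{right conjugate variable} $\xi'$ is defined symmetrically. The \emph{bi-free Fisher information} is $\Phi^*(\mu) = \|\xi\|_2^2 + \|\xi'\|_2^2$ if both exist, and $\infty$ otherwise. Dilating $\mu$ by $r$ multiplies $\Phi^*(\mu)$ by $r^{-2}$. If $\sigma_t$ is the centred semicircular distribution of variance $t$, then
\begin{equation}\label{eq:chistar}
\chi^*(\mu) = \log(2\pi e) + \frac12\int_0^\infty\left(\frac{2}{1+t} - \Phi^*\big(\mu \bb (\sigma_t \otimes \sigma_t)\big)\right)dt.
\end{equation}
We write $\sigma = \sigma_1$, and note that $\chi(\sigma) = \frac12\log(2\pi e)$.

\begin{thm}\label{thm:differ}
There exist planar measures $\mu_1$ and $\mu_2$, with bounded densities and with both marginals equal to $\sigma$, such that
\[
-\infty < \chi(\mu_1) < \chi^*(\mu_1) \qand -\infty = \chi(\mu_2) < \chi^*(\mu_2).
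\]
\end{thm}

The reason is that $D(\mu)$ does not detect how rapidly the density oscillates, whereas oscillations are quickly erased by the convolution in equation \eqref{eq:chistar}.

\subsection{Two examples}

Let $P_n(2\cos\theta) = \sin((n+1)\theta)/\sin\theta$ be the Chebyshev polynomials, which form an orthonormal basis of $L^2(\sigma)$. For $u = \sum_n\widehat{u}(n)P_n$ and $0 < r < 1$, let $u_r = \sum_nr^n\widehat{u}(n)P_n$. Summing a geometric series gives
\begin{equation}\label{eq:kernel}
u_r(2\cos\theta) = \frac2\pi\int_0^\pi\frac{(1 - r^2)\sin^2\theta'}{|1 - re^{\ri(\theta - \theta')}|^2\,|1 - re^{\ri(\theta + \theta')}|^2}\,u(2\cos\theta')\,d\theta'.
\end{equation}
Thus $u \mapsto u_r$ is a Markov operator whose kernel with respect to $\sigma$ is at least $(1 - r^2)/16$. Below, norms are taken with respect to $\sigma$.

\begin{lem}\label{lem:flow}
Let $u$ and $v$ be bounded real functions with $\int u\,d\sigma = \int v\,d\sigma = 0$ and $\|u\|_\infty\|v\|_\infty \leq 1$. If $\mu = (1 + u \otimes v)\,\sigma \otimes \sigma$, then
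\[
\chi^*(\mu) \geq \log(2\pi e) - 2\int_0^1\frac{\|u_r\|_2^2\,\|v_r\|_2^2}{1 - \|u_r\|_\infty\|v_r\|_\infty}\,\frac{dr}{r}.
\]
\end{lem}

\begin{proof}
The Cauchy transform of $P_n\sigma$ is $G_\sigma^{n+1}$, and $G_\sigma(F_\sigma^{-1}(z)) = 1/z$. Hence equation \eqref{eq:reduced} gives
\[
\widetilde{\phi}_\mu(z,w) = 1 - \Big(1 + \sum_{m,n \geq 1}\widehat{u}(m)\widehat{v}(n)z^{-m}w^{-n}\Big)^{-1}.
\]
The reduced transform of a product measure is zero, and dilating a measure by $r$ replaces $(z,w)$ with $(z/r, w/r)$. Therefore, if $r = (1+t)^{-1/2}$, the dilation of $\mu \bb (\sigma_t \otimes \sigma_t)$ by $r$ is the measure $\nu_r = k_r\,\sigma \otimes \sigma$ with $k_r = 1 + u_r \otimes v_r$. As $u$ has mean zero and the kernel in equation \eqref{eq:kernel} is bounded below, $k_r \geq 1 - \|u_r\|_\infty\|v_r\|_\infty > 0$.

With $P_{-1} = 0$, we have
\[
\int\frac{P_m(x) - P_m(x')}{x - x'}\,d\sigma(x') = P_{m-1}(x) \qand xP_m = P_{m+1} + P_{m-1}.
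\]
By the first identity, $\xi$ is a left conjugate variable for $\nu_r$ if $\xi k_r$ is obtained from the Chebyshev expansion of $k_r$ by replacing each $P_m(x)$ with $P_{m+1}(x)$. By the second identity, this holds for
\[
\xi(x,y) = x - \frac{(Su_r)(x)\,v_r(y)}{k_r(x,y)},
\]
where $S$ is the backward shift $P_m \mapsto P_{m-1}$. Since $v_r$ has mean zero and $S$ is a contraction,
\[
\int\xi^2\,d\nu_r = 1 + \iint\frac{(Su_r)(x)^2\,v_r(y)^2}{k_r(x,y)}\,d\sigma(x)\,d\sigma(y) \leq 1 + M(r),
\]
where $M(r) = \|u_r\|_2^2\|v_r\|_2^2/(1 - \|u_r\|_\infty\|v_r\|_\infty)$. The same bound holds on the right. Thus
\[
\Phi^*\big(\mu \bb (\sigma_t \otimes \sigma_t)\big) = r^2\Phi^*(\nu_r) \leq 2r^2(1 + M(r)),
\]
and substituting $t = r^{-2} - 1$ in equation \eqref{eq:chistar} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:differ}]
Both measures have the form considered in Lemma \ref{lem:flow}.

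For $\mu_1$, let $u = cP_3$ and $v = P_3$ with $c = 1/160$. As $\|P_3\|_\infty = 4$, we have $|u \otimes v| \leq 1/10$. Hence $\chi(\mu_1) > -\infty$ by Theorem \ref{thm:szego}. Since $h - \log(1 + h) \geq h^2/2.2$ for $|h| \leq 1/10$, and since $u \otimes v$ has mean zero, $D(\mu_1) \geq c^2/2.2$. Theorem \ref{thm:upper} and Lemma \ref{lem:flow} now give
\[
\chi(\mu_1) \leq \log(2\pi e) - \frac{c^2}{4.4} < \log(2\pi e) - \frac{c^2}{5.4} = \log(2\pi e) - 2\int_0^1\frac{c^2r^{11}}{0.9}\,dr \leq \chi^*(\mu_1).
\]

For $\mu_2$, let $\Theta$ be the union, over $j \geq 1$ and $0 \leq l \leq 2^j$, of the open intervals with centre $\pi l2^{-j}$ and length $2^{-3j/2}$. This set is symmetric under $\theta \mapsto \pi - \theta$, and its measure is at most $\sum_{j \geq 1}(2^j + 1)2^{-3j/2} < 3 < \pi$. For $\theta \in [0, \pi]$, let $u(2\cos\theta)$ be $0$ if $\theta \in \Theta$ and be the sign of $\cos\theta$ otherwise. Let $v(y)$ be the sign of $y$. Both functions have mean zero. Moreover, $1 + u \otimes v$ vanishes on a set of positive measure, so $\chi(\mu_2) = -\infty$ by Theorem \ref{thm:upper}.

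We claim that there is a constant $c' > 0$ such that
\begin{equation}\label{eq:porous}
1 - \|u_r\|_\infty \geq c'(1 - r)^{1/2} \quad\text{for all } 0 < r < 1.
\end{equation}
Indeed, $1 - |u_r(2\cos\theta)|$ is at least the integral of the kernel in equation \eqref{eq:kernel} over $\theta' \in \Theta \cap [0,\pi]$. Let $\delta = 1 - r$. For $\delta \geq 1/10$, the claim follows from the uniform lower bound on the kernel. Suppose $\delta < 1/10$ and, by symmetry, that $\theta \leq \pi/2$. For $\theta' \in [\theta + \delta, \theta + 2\delta]$ we have
\[
|1 - re^{\ri(\theta - \theta')}| \leq 3\delta, \quad |1 - re^{\ri(\theta + \theta')}| \leq 2\theta', \qand \sin\theta' \geq \theta'/2,
\]
so the kernel with respect to $d\theta'$ is at least $1/(72\pi\delta)$ there. If $j$ is chosen with $\delta/16 < 2^{-j} \leq \delta/8$, then $[\theta + \delta, \theta + 2\delta]$ contains one of the intervals of length $2^{-3j/2} \geq (\delta/16)^{3/2}$ in $\Theta$. This proves \eqref{eq:porous}.

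Finally, $\|v_r\|_\infty \leq 1$ and $\|u_r\|_2, \|v_r\|_2 \leq r$. Hence Lemma \ref{lem:flow} yields
\[
\chi^*(\mu_2) \geq \log(2\pi e) - \frac{2}{c'}\int_0^1\frac{r^3}{(1 - r)^{1/2}}\,dr > -\infty. \qedhere
\]
\end{proof}

\end{document}
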